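# Sharp rates for the approximation of quantum tori by fuzzy tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that twisted group C\*-algebras of discrete abelian groups converge in quantum Gromov–Hausdorff distance when the dual groups and the cocycles converge. We replace this limit theorem by an explicit inequality for the stronger quantum propinquity. For tori we prove matching lower bounds: up to symmetries, the distance between two quantum tori is comparable to the square root of the distance between their parameters. We also determine, up to constants, the best approximation of a rotation algebra by matrix algebras of size at most $N$.

## 1. Introduction

### Setting

Groups are written additively, and $e(t)=e^{2\pi it}$. Let $G$ be a compact abelian group with a continuous length function $\ell$, and let $\sigma$ be a normalized 2-cocycle on $\widehat G$. The algebra $C^*(\widehat G,\sigma)$ is generated by unitaries with $u_\chi u_{\chi'}=\sigma(\chi,\chi')u_{\chi+\chi'}$. It carries the dual action $\alpha_g(u_\chi)=\chi(g)u_\chi$, the faithful trace $\tau=\int\alpha_g\,dg$, and the Lip-norm
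$$L(a)=\sup_{g\ne0}\frac{\|\alpha_g(a)-a\|}{\ell(g)}.$$
A closed subgroup $H$ is given the restricted length function, and $\delta(H)$ denotes its Hausdorff distance to $G$.

We write $\operatorname{dist}_q$ for Rieffel's distance [R1] and $\Lambda$ for the quantum propinquity [L2]. One has $\operatorname{dist}_q\le2\Lambda$.

### Previous results

The main theorem of [L1] states that $C^*(\widehat{H_n},\sigma_n)\to C^*(\widehat G,\sigma)$ for $\operatorname{dist}_q$ if $\delta(H_n)\to0$ and the lifts of the skew bicharacters $\sigma_n$ converge pointwise to $\sigma$. Later work strengthened the mode of convergence and widened its scope:

* Li [Li] and Kerr–Li [KL] treated continuous fields of ergodic actions and matricial distances.
* Latrémolière [L3] proved convergence of fuzzy tori for $\Lambda$, and Latrémolière–Packer [LP] treated solenoids.
* Junge–Rezvani–Zeng [JRZ] proved completely bounded versions for semigroup Lip-norms.
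* Latrémolière [L5, L6] proved convergence of spectral triples and twisted spectral triples.

These are limit theorems. To my knowledge, neither the order of convergence nor a matching lower bound was known.

The exponent $1/2$ is known for a different problem, the norm perturbation of the *generators* of a quantum torus. See Haagerup–Rørdam [HR], Gao [G] and Gerhold–Pandey–Shalit–Solel [GPSS]. Here an upper bound must control the whole Lipschitz ball. A lower bound must deal with $\operatorname{dist}_q$, whose definition involves neither generators nor products.

### New results

Let $w$ be a projective representation of $\widehat G$ with cocycle $\omega$, and let $\xi$ be a unit vector. Since $w\otimes\bar w$ is a unitary representation, there is a probability measure $m_\xi$ on $G$ with $\int\chi\,dm_\xi=|\langle\xi,w_\chi\xi\rangle|^2$. Put
$$\rho(\omega)=\inf_{w,\xi}\Big(\int\ell^2\,dm_\xi\Big)^{1/2}.$$
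For a probability density $\psi$ on $G$, put $V(\psi)=\sup_{g\ne0}\|\psi(\cdot-g)-\psi\|_1/\ell(g)$.

**Theorem A.** *Let $H\le G$ be closed and $\delta=\delta(H)$. Let $\sigma,\sigma'$ be cocycles on $\widehat G,\widehat H$, and denote the lift of $\sigma'$ also by $\sigma'$. Then*
$$\Lambda\big(C^*(\widehat G,\sigma),C^*(\widehat H,\sigma')\big)\le\sqrt3\,\rho(\sigma\overline{\sigma'})+\delta+\inf_{V(\psi)<\infty}\Big(\int\psi\ell+\delta\|\ell\|_\infty V(\psi)\Big).$$
*The right side tends to $0$ when $\delta\to0$ and $\sigma\overline{\sigma'}\to1$ pointwise.*

Theorem A contains the main theorem of [L1].

Now let $G=\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with $\ell$ induced by a norm $|\cdot|$ on $\mathbb R^d$. Call the norm *rational* if its unit ball is a polytope with rational vertices, as for $\ell^1$ and $\ell^\infty$.

Let $\theta:\mathbb Z^d\times\mathbb Z^d\to\mathbb R/\mathbb Z$ be biadditive and alternating. If $\theta(H^\perp,\mathbb Z^d)=0$, let $A_{H,\theta}$ be the twisted group algebra of $\widehat H=\mathbb Z^d/H^\perp$ in which $u_ku_l=e(\theta(k,l))u_lu_k$. Cocycles with the same commutator are cohomologous, so this determines the quantum metric space. Write $A_\theta=A_{\mathbb T^d,\theta}$. The usual fuzzy tori correspond to $H=\mathbb T^d[n]=(\frac1n\mathbb Z/\mathbb Z)^d$.

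Let $\Gamma$ be the finite group of $g\in GL_d(\mathbb Z)$ preserving the dual norm $|\cdot|_*$. With $\|\theta\|=\max_{i,j}\operatorname{dist}(\theta(e_i,e_j),\mathbb Z)$, put
$$D^+(\theta,\theta')=\min_{g\in\Gamma}\|\theta-g^*\theta'\|,\qquad D(\theta,\theta')=\min_\pm D^+(\theta,\pm\theta').$$

**Theorem B.** *The following hold with positive constants depending only on $d$ and the norm.*

1. *For every norm and every $\theta,H,\theta'$,*
$$c\big(\delta(H)+D(\theta,\theta')^{1/2}\big)\le\operatorname{dist}_q(A_\theta,A_{H,\theta'})\le C\big(\delta(H)^{1/2}+D(\theta,\theta')^{1/2}\big).$$
*In particular, $\operatorname{dist}_q(A_\theta,A_{\theta'})\asymp D(\theta,\theta')^{1/2}$.*
2. *For a rational norm,*
$$\operatorname{dist}_q(A_\theta,A_{\mathbb T^d[n],\theta'})\asymp\frac1n+D(\theta,\theta')^{1/2}.$$

*Both statements also hold with $(\Lambda,D^+)$ in place of $(\operatorname{dist}_q,D)$.*

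Thus $A_{H_n,\theta_n}\to A_\theta$ for $\operatorname{dist}_q$ **if and only if** $\delta(H_n)\to0$ and $D(\theta,\theta_n)\to0$.

The last theorem allows approximants with no symmetry. A Lip-norm is *$K$-Leibniz* if, for self-adjoint $a,b$, its values at $\frac12(ab+ba)$ and $\frac1{2i}(ab-ba)$ are at most $K(\|a\|L(b)+L(a)\|b\|)$. The Lip-norms above are $1$-Leibniz, or simply *Leibniz*.

For $d=2$, identify $\theta$ with a real lift of $\theta(e_1,e_2)$. Let $E_N^K(\theta)$ be the infimum of $\operatorname{dist}_q(A_\theta,B)$ over all nonzero C\*-subalgebras $B\subseteq M_N$, not necessarily containing $1_N$, and all $K$-Leibniz Lip-norms on $B$.

Put $K_0=1$ for a rational norm, and $K_0=\max_{|x|=1}\sum_i|x_i|\,|e_i|$ otherwise. Thus $K_0=\sqrt2$ for the Euclidean norm.

**Theorem C.** *Let $d=2$ and $K\ge K_0$. With constants depending only on $K$ and the norm,*
$$E_N^K(\theta)\asymp r_N(\theta):=\min_{\substack{1\le q\le N\\ \gcd(p,q)=1}}\Big(\frac1{qN}+\Big|\theta-\frac pq\Big|\Big)^{1/2}.$$
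*The rate is attained by clock-and-shift matrix algebras. The lower bound holds for every $K\ge1$.*

In particular, the optimal rate is $(qN)^{-1/2}$ when $\theta=p/q$ in lowest terms and $N\ge q$. It is $O(1/N)$ exactly when $\theta$ is badly approximable.

Two points remain open. The constants in the lower bounds are not explicit. For a non-rational norm, I do not determine the sharp power of $\delta(H)$ in Theorem B(1).

## 2. Upper bounds

We use the following facts from [L2]. The distance $\Lambda$ satisfies the triangle inequality. Let $\pi_A,\pi_B$ be unital embeddings of $A,B$ in one C\*-algebra, and let $p$ be a nonzero projection in that algebra. Then $\Lambda(A,B)\le\varepsilon$ if two conditions hold.

* **Reach.** The sets $\{\pi_A(a)p:a=a^*,L(a)\le1\}$ and $\{p\pi_B(b):b=b^*,L(b)\le1\}$ are at Hausdorff distance at most $\varepsilon$.
* **Height.** The states $\varphi$ with $\varphi(p)=1$ restrict to $\varepsilon$-dense subsets of the state spaces $S(A)$ and $S(B)$, for the metrics dual to the Lip-norms.

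### Changing the cocycle

Tensoring with a projective representation is the dilation device of [GPSS]. Using the projection onto a coherent state follows Rieffel's treatment of the sphere [R2].

**Proposition 1.** *For cocycles $\sigma,\sigma'$ on $\widehat G$,*
$$\Lambda\big(C^*(\widehat G,\sigma),C^*(\widehat G,\sigma')\big)\le\sqrt3\,\rho(\sigma\overline{\sigma'}).$$

*Proof.* Call the algebras $A$ and $B$, with generators $u_\chi$ and $v_\chi$. Represent $B$ faithfully on $\mathcal H$. Let $w$ be a $\sigma\overline{\sigma'}$-representation on $\mathcal K$ with unit vector $\xi$. Put $\phi(\chi)=\langle\xi,w_\chi\xi\rangle$ and $r^2=\int\ell^2dm_\xi$.

Define $\pi:A\to B\otimes B(\mathcal K)$ by $\pi(u_\chi)=v_\chi\otimes w_\chi$, and let $p=1\otimes|\xi\rangle\langle\xi|$. Compression by $p$ gives a unital completely positive map $\Phi:A\to B$ with $\Phi(u_\chi)=\phi(\chi)v_\chi$. Since $\tau\Phi=\tau$, the map $\pi$ is injective.

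Using $\bar w$ in the same way gives a unital completely positive map $\Psi:B\to A$ with $\Psi(v_\chi)=\overline{\phi(\chi)}u_\chi$. Both maps are equivariant, so they do not increase $L$. Both compositions average the dual action against $m_\xi$. Hence
$$\|\Psi\Phi(a)-a\|\le rL(a),\qquad\|\Phi\Psi(b)-b\|\le rL(b).\tag{1}$$

We claim that
$$\|(1-p)\pi(a)p\|\le\sqrt2\,rL(a).\tag{2}$$
Define three representations of $A$ on $\mathcal H\otimes\mathcal K\otimes\mathcal K\otimes\overline{\mathcal K}$ by
$$\begin{aligned}\pi_1(u_\chi)&=v_\chi\otimes w_\chi\otimes1\otimes1,\\ \pi_2(u_\chi)&=v_\chi\otimes1\otimes w_\chi\otimes1,\\ \pi_3(u_\chi)&=v_\chi\otimes w_\chi\otimes w_\chi\otimes\bar w_\chi.\end{aligned}$$
Let $X=\zeta\otimes\xi\otimes\xi\otimes\bar\xi$, where $\zeta\in\mathcal H$ is a unit vector.

In the last two factors, identify the cyclic subspace of $\xi\otimes\bar\xi$ under $w\otimes\bar w$ with $L^2(G,m_\xi)$. On $\mathcal H\otimes\mathcal K\otimes L^2(G,m_\xi)$, the operator $\pi_3(a)$ is multiplication by $g\mapsto\pi(\alpha_ga)$, and $\pi_1(a)$ is multiplication by the constant $\pi(a)$. Therefore $\|(\pi_3(a)-\pi_1(a))X\|\le rL(a)$. By symmetry the same holds for $\pi_2$, so
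$$\|(\pi_1(a)-\pi_2(a))X\|\le2rL(a).$$
Write $\pi(a)(\zeta\otimes\xi)=\Phi(a)\zeta\otimes\xi+y$ with $y\in\mathcal H\otimes\xi^\perp$. Then $(\pi_1(a)-\pi_2(a))X$ is the difference of two orthogonal vectors of norm $\|y\|$. This proves (2).

Splitting the range by $p$ and $1-p$ gives
$$\|\pi(a)p-p(b\otimes1)\|^2\le2r^2L(a)^2+\|\Phi(a)-b\|^2.$$
Given $a$, take $b=\Phi(a)$. Given $b$, take $a=\Psi(b)$. By (1), the reach is at most $\sqrt3\,r$.

For $\nu\in S(B)$, the state $\nu\otimes\langle\xi,\cdot\,\xi\rangle$ is $1$ on $p$ and restricts to $\nu$ and $\nu\Phi$. Every $\mu\in S(A)$ is within $r$ of $(\mu\Psi)\Phi$. So the height is at most $r$. ∎

### Passing to a subgroup

Let $B=C^*(\widehat H,\sigma')$, with generators $v_\chi$ and dual action $\beta$. Let $A=C^*(\widehat G,\sigma')$. The map $u_\chi\mapsto(x\mapsto\chi(x)v_{\chi|H})$ identifies $A$ with
$$\{f\in C(G,B):f(x+h)=\beta_hf(x)\text{ for all }x\in G,\ h\in H\}.\tag{3}$$
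It is injective because it preserves the trace. It is onto because its range contains every eigenvector of translation. In this picture $L(f)$ is the Lipschitz constant of $f$.

**Proposition 2.** *With $\delta=\delta(H)$, every probability density $\psi$ with $V(\psi)<\infty$ satisfies*
$$\Lambda(A,B)\le\delta+\int\psi\ell+\delta\|\ell\|_\infty V(\psi).$$
*For $G=\mathbb T^d$ with a rational norm and $H=\mathbb T^d[n]$, one has $\Lambda(A,B)\le C/n$.*

*Proof.* Embed $A$ in $\ell^\infty(G,B)$ by (3), embed $B$ as the constants, and let $p$ be the indicator of $\{0\}$.

Every pure state of $A$ extends to a pure state of $C(G,B)$, so it has the form $\nu\circ\mathrm{ev}_x$. For a nearest point $h\in H$ to $x$, this state is within $\delta$ of $\nu\circ\mathrm{ev}_h=(\nu\beta_h)\circ\mathrm{ev}_0$. By Krein–Milman, the height is at most $\delta$.

Also $L(f(0))\le L(f)$. It remains to approximate a given $b=b^*$ with $L(b)\le1$ by $f(0)$, where $f=f^*$ and $L(f)\le1$. We may assume $\tau(b)=0$, so that $\|b\|\le\|\ell\|_\infty$. We smooth a rough extension, as in the almost-extension theorem of Bourgain and Begun [Be].

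The continuous surjection $\{\ell\le\delta\}\to G/H$ of compact metrizable spaces has a Borel section $s$. Put $f_0(x)=\beta_{x-s(x+H)}(b)$. For $h\in H$ we have $f_0(x+h)=\beta_hf_0(x)$ and $\|f_0(x+h)-f_0(x)\|\le\ell(h)$. Moreover,
$$\|f_0(x)-f_0(y)\|\le\ell(x-y)+2\delta,\qquad\|f_0(x)-b\|\le\ell(x)+\delta.$$
Hence $f(x)=\int\psi(y)f_0(x+y)\,dy$ is a self-adjoint element of $A$, and $\|f(0)-b\|\le\delta+\int\psi\ell$.

Fix $g\in G$. Let $\mu_\pm$ be the positive and negative parts of $(\psi(y-g)-\psi(y))\,dy$. Each has mass at most $V(\psi)\ell(g)/2$. Every real $1$-Lipschitz function has integral at most $\ell(g)$ against $\mu_+-\mu_-$. By Kantorovich–Rubinstein duality, there is a coupling $\gamma$ of $\mu_+$ and $\mu_-$ with $\int\ell(y-y')\,d\gamma\le\ell(g)$. Thus
$$\|f(x+g)-f(x)\|\le\int\big(\ell(y-y')+2\delta\big)\,d\gamma\le(1+\delta V(\psi))\ell(g).$$
Dividing $f$ by $1+\delta V(\psi)$ proves the first assertion.

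For the second, fix integer vectors $y_1,\dots,y_m$ that are positive multiples of the vertices of the unit ball, and put $h_i=y_i/n$. Let $\psi$ be the density of $\sum s_ih_i$, with $(s_i)$ uniform in $[0,1]^m$. Let $F_i$ be the average of $f_0$ over all these variables except $s_i$. For $t\ge0$,
$$f(x+th_i)-f(x)=\int_0^t\big(F_i(x+sh_i+h_i)-F_i(x+sh_i)\big)\,ds,$$
which has norm at most $t|h_i|$. Every $y\in\mathbb R^d$ can be written as $\sum t_ih_i$ with $t_i\ge0$ and $\sum t_i|h_i|=|y|$. Hence $L(f)\le1$ without rescaling, and $\|f(0)-b\|\le C/n$. ∎

### Proof of Theorem A

The inequality follows from Propositions 1 and 2.

The density proportional to $(\varepsilon-\ell)_+$ has $V(\psi)<\infty$ and $\int\psi\ell\le\varepsilon$. So the infimum tends to $0$ with $\delta$.

Let $\omega_n\to1$ pointwise. Choose a trigonometric polynomial $P=\sum\xi(\chi)\chi$ with $\int|P|^2=1$ and $\int\ell^2|P|^2<\varepsilon^2$. In the $\omega_n$-regular representation on $\ell^2(\widehat G)$, the coefficient $\langle\xi,w_\chi\xi\rangle$ tends to $\int\chi|P|^2$. Hence the measures $m_\xi$ converge weakly to the law of $Y-Y'$, where $Y,Y'$ are independent with density $|P|^2$. Therefore $\limsup\rho(\omega_n)\le2\varepsilon$. ∎

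### Proof of the upper bounds in Theorem B

Lift $\theta-\theta'$ to a real antisymmetric matrix $S$ of operator norm $\lambda\le d\|\theta-\theta'\|$. The matrix $\pi(\lambda I-iS)$ is positive semidefinite, so it is the Gram matrix of vectors $z_1,\dots,z_d\in\mathbb C^d$.

The Weyl operators on Fock space satisfy $W(z)W(z')=e^{-i\operatorname{Im}\langle z,z'\rangle}W(z+z')$ and have vacuum expectation $e^{-\|z\|^2/2}$. Thus $w_k=W(\sum k_iz_i)$ has commutator $e((\theta-\theta')(k,l))$. After multiplication by phases it has the required cocycle. For the vacuum $\xi$,
$$|\langle\xi,w_k\xi\rangle|^2=e^{-\pi\lambda\,k\cdot k}.$$
So $m_\xi$ is the image in $\mathbb T^d$ of a centered Gaussian with covariance $\frac\lambda{2\pi}I$. Proposition 1 gives
$$\Lambda(A_\theta,A_{\theta'})\le C\|\theta-\theta'\|^{1/2}.\tag{4}$$

In Proposition 2, take the periodization of a fixed smooth compactly supported density dilated by $r$. Then $\int\psi\ell\le Cr$ and $V(\psi)\le C/r$. Taking $r=\delta(H)^{1/2}$ gives $\Lambda(A_{\theta'},A_{H,\theta'})\le C\delta(H)^{1/2}$. In case (2), Proposition 2 gives $C/n$ instead.

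Finally, $A_{g^*\theta'}$ is isometrically isomorphic to $A_{\theta'}$ for $g\in\Gamma$. Also $A_{-\theta'}=A_{\theta'}^{\rm op}$ is at $\operatorname{dist}_q$-distance $0$ from $A_{\theta'}$. The triangle inequality finishes the proof. ∎

## 3. Recovering the product from $\operatorname{dist}_q$

The lower bounds rest on two facts. First, distance $\varepsilon$ forces approximate multiplicativity on the $u_k$ up to any frequency $R\ll1/\varepsilon$. Second, this determines $\theta$ to precision $R^{-2}$. This section proves the first fact.

For a set $Z\subseteq S(A)\times S(B)$ that projects onto both factors, put
$$\operatorname{gap}(a,b)=\sup_{(\mu,\nu)\in Z}|\mu(a)-\nu(b)|.$$
This is a \*-invariant seminorm on $A\oplus B$ that vanishes at $(1,1)$. For self-adjoint elements,
$$\operatorname{gap}(a,0)=\|a\|,\qquad\operatorname{gap}(0,b)=\|b\|,\qquad\big|\|a\|-\|b\|\big|\le\operatorname{gap}(a,b).\tag{5}$$

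Call $Z$ an *$\varepsilon$-matching* if every $a=a^*$ with $L(a)<s$ has a *partner* $b=b^*$ with $L(b)<s$ and $\operatorname{gap}(a,b)\le s\varepsilon$, and the same holds with $A$ and $B$ exchanged. If $\operatorname{dist}_q(A,B)<\varepsilon$, an $\varepsilon$-matching exists. Indeed, choose an admissible Lip-norm on $A\oplus B$ witnessing the inequality, and take the pairs of states at distance at most $\varepsilon$.

**Standing assumptions.** The algebras $A_n=A_{\theta_n}$ are quantum $d$-tori with cocycles $\sigma_n$. The $B_n$ are unital C\*-algebras with $K$-Leibniz Lip-norms, where $K$ is fixed. We are given $\varepsilon_n$-matchings between $A_n$ and $B_n$, and positive integers $R_n$ with
$$R_n\varepsilon_n\to0.$$
Fix a free ultrafilter. The symbol $\lim$ and the phrase "most $n$" refer to it.

Call a bounded sequence $(x_n)$ *tame* if $L(\operatorname{Re}x_n)+L(\operatorname{Im}x_n)=O(R_n)$. By the Leibniz inequalities, tame sequences form a \*-algebra. Let $\mathcal A$ and $\mathcal B$ be the closures of their images in the C\*-ultraproducts of $(A_n)$ and $(B_n)$. For $R_n=1$ this is essentially the construction of Guido–Isola [GI]. Recall that projections and unitaries in an ultraproduct lift to sequences of projections and unitaries.

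Define
$$T((x_n))=(y_n)\iff\lim\operatorname{gap}(x_n,y_n)=0.$$
Every self-adjoint tame sequence has a tame sequence of partners with gap $O(R_n\varepsilon_n)$. Together with (5), this shows that $T:\mathcal A\to\mathcal B$ is a unital \*-preserving linear bijection, isometric on self-adjoint elements. It is therefore an order isomorphism.

By Kadison [K], a unital order isomorphism of C\*-algebras is a Jordan isomorphism. By Herstein [He], a Jordan homomorphism onto a prime complex algebra is multiplicative or antimultiplicative. This applies to $\pi T$ for every irreducible representation $\pi$ of $\mathcal B$, and likewise to $T^{-1}$. In particular, $T$ and $T^{-1}$ preserve unitaries and central projections.

**Lemma 3.** *After replacing all $B_n$ by their opposite algebras if necessary, $T(xy)=T(x)T(y)$ for all unitaries $x,y\in\mathcal A$ that commute up to a scalar. The same holds for $T^{-1}$.*

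*Proof.* We first show that $\mathcal A$, and hence $\mathcal B$, has no central projection $p\ne0,1$. Suppose $p$ is one, and lift it to projections $p_n$. For most $n$ we have $p_n\ne0,1$, so
$$\max_t\|p_n-\alpha_tp_n\|\ge\|p_n-\tau(p_n)1\|\ge\tfrac12.$$
Since $\mathbb T^d$ is connected, there is $t_n$ with $\|p_n-\alpha_{t_n}p_n\|=\frac12$. The automorphism $(\alpha_{t_n})$ preserves tame sequences, so $p'=(\alpha_{t_n}p_n)$ lies in $\mathcal A$. Then $p$ and $p'$ are commuting projections at distance $\frac12$, which is impossible.

Now let $xy=\lambda yx$, and put $z=T(x)T(y)T(xy)^*$. For an irreducible representation $\pi$, we have $\pi(z)=1$ if $\pi T$ is multiplicative, and $\pi(z)=\bar\lambda$ if it is antimultiplicative.

If $\lambda=1$, then $z=1$. If $\lambda\ne1$, then $(z-1)/(\bar\lambda-1)$ is a central projection, so it is $0$ or $1$. In that case all the maps $\pi T$ have the same type, and $T$ itself is multiplicative or antimultiplicative. The same reasoning applies to $T^{-1}$.

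If $T$ is antimultiplicative, pass to the opposite algebras. This changes neither the states, the Lip-norms nor the matchings. ∎

We assume from now on that this replacement has been made.

Let $Q_n=\{k\in\mathbb Z^d:|k|_\infty\le R_n\}$. For $k\in Q_n$, choose a unitary $U_{n,k}\in B_n$ that minimizes $\operatorname{gap}(u_k,U_{n,k})$ up to $1/n$.

Since $\|\alpha_tu_k-u_k\|\le2\pi|k|_*\ell(t)$, every sequence $(u_{k_n})$ with $k_n\in Q_n$ is tame. Its image under $T$ lifts to unitaries, so $T((u_{k_n}))=(U_{n,k_n})$. Apply Lemma 3 to a worst pair $k_n,l_n$ for each $n$. We obtain
$$\lim\eta_n=0,\qquad\text{where}\quad\eta_n=\max_{k,l,k+l\in Q_n}\|U_{n,k}U_{n,l}-\sigma_n(k,l)U_{n,k+l}\|.\tag{6}$$

## 4. A determinant gains a factor $R^2$

We use the de la Harpe–Skandalis determinant [HS], in the manner of the Exel–Loring invariant [EL].

Let $B$ be a unital C\*-algebra with a tracial state $\operatorname{tr}$. Call a unitary $W$ *$s$-scalar* if $\|W-\lambda\|<s$ for some $\lambda$ with $|\lambda|=1$. For $\frac12$-scalar $W$, put
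$$\Delta(W)=\lambda\exp\operatorname{tr}\log(\bar\lambda W).$$
This is independent of $\lambda$, is invariant under unitary conjugation, and satisfies $\Delta(W^*)=\overline{\Delta(W)}$.

If $W,W'$ are $\frac14$-scalar, then $\Delta(WW')=\Delta(W)\Delta(W')$. To see this, let $a=\log(\bar\lambda W)$ and $b=\log(\bar\lambda'W')$, and integrate $\frac d{dt}\operatorname{tr}\log X(t)=\operatorname{tr}(X(t)^{-1}X'(t))$ along $X(t)=e^{ta}e^{tb}$.

Write $[U,V]=UVU^*V^*$, and put $\kappa(U,V)=\Delta([U,V])$ when this is defined. The identity $[UU',V]=U[U',V]U^*\,[U,V]$ gives:

* **(a)** $\kappa(UU',V)=\kappa(U,V)\kappa(U',V)$ if $[U,V]$ and $[U',V]$ are $\frac14$-scalar.
* **(b)** $\kappa(WU,V)=\kappa(U,V)$ if $W$ is $\frac18$-scalar and $[U,V]$ is $\frac14$-scalar.

For (b), use (a) and $\kappa(W,V)=\Delta(W)\Delta(VW^*V^*)=1$. The same rules hold in the second variable, since $\kappa(V,U)=\overline{\kappa(U,V)}$.

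**Lemma 4.** *Let $\sigma$ be a cocycle on $\mathbb Z^d$ with commutator $e(\theta)$, and let $R$ be a positive integer. Let $U_k\in B$, for $|k|_\infty\le R$, be unitaries such that*
$$\|U_kU_l-\sigma(k,l)U_{k+l}\|\le\eta<\tfrac1{16}$$
*whenever all three are defined. Then for $i\ne j$,*
$$\kappa(U_{e_i},U_{e_j})=e\big(\theta(e_i,e_j)+s\big)\quad\text{with }|s|\le\eta/R^2.$$

*Proof.* Define $s\in[-\frac12,\frac12]$ by the displayed equation, and let $1\le a,b\le R$ be integers. The commutator $[U_{ae_i},U_{be_j}]$ is within $2\eta$ of $e(ab\,\theta(e_i,e_j))$. So its determinant is $e(ab\,\theta(e_i,e_j)+t)$ with $|t|\le\eta$.

For $a<R$, the unitary $U_{(a+1)e_i}$ is a $\frac18$-scalar unitary times $U_{ae_i}U_{e_i}$. By (a), (b) and induction in each variable, we get the exact identity
$$\kappa(U_{ae_i},U_{be_j})=\kappa(U_{e_i},U_{e_j})^{ab}.$$
Hence $\operatorname{dist}(abs,\mathbb Z)\le\eta$ for all such $a,b$.

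In particular $|s|\le\eta$. If $|as|\le\eta$ and $a<R$, then $|(a+1)s|\le2\eta<\frac12$, so in fact $|(a+1)s|\le\eta$. Thus $|Rs|\le\eta$. Repeating this argument with $Rs$ in place of $s$ gives $|R^2s|\le\eta$. ∎

## 5. The lower bounds in Theorem B

Keep the standing assumptions, and let $B_n=A_{H_n,\theta_n'}$. Denote its dual action by $\beta$ and its generators by $v_k$, $k\in\mathbb Z^d$, so that $v_k=1$ for $k\in H_n^\perp$. Passing to the opposite algebra only replaces $\theta'_n$ by $-\theta'_n$.

For fixed $k$, let $\mathbf u_k\in\mathcal A$ and $\mathbf v_k\in\mathcal B$ be the classes of $(u_k)_n$ and $(v_k)_n$.

**Lemma 5.** *There is $g\in\Gamma$ such that $T\mathbf u_k$ is a unimodular multiple of $\mathbf v_{gk}$ for every $k$.*

*Proof.* Let $\mathcal A_0$ and $\mathcal B_0$ be the closed spans of the $\mathbf u_k$ and of the $\mathbf v_k$. They are C\*-algebras. For self-adjoint $x$ in $\mathcal A$ or $\mathcal B$, let $\mathbf L(x)$ be the infimum of $\lim L(x_n)$ over its self-adjoint representatives. Taking partners in both directions shows that $\mathbf L\circ T=\mathbf L$.

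*Step 1: $T$ restricts to a \*-isomorphism $\mathcal A_0\to\mathcal B_0$.*

For each $r>0$, the Haar measure of $\{h\in H:\ell(h)\le r\}$ is bounded below uniformly over closed subgroups $H\le\mathbb T^d$. To see this, cover $\mathbb T^d$ by finitely many sets of diameter at most $r$.

Consequently the probability measures on $H$ proportional to $\prod_i\cos^{2m}(\pi h_i)\,dh$ concentrate at $0$ as $m\to\infty$, uniformly in $H$. Averaging $\beta_h(b)$ against such a measure moves $b$ by $o(1)L(b)$. The average is a combination of the $v_k$ with $|k|_\infty\le m$, with coefficients bounded by $C_m\|b\|$.

It follows that norm-bounded subsets of $\{\mathbf L\le1\}$ in $\mathcal B$ are totally bounded and lie in $\mathcal B_0$. The same holds for $\mathcal A$ and $\mathcal A_0$. Since $T$ preserves $\mathbf L$, we get $T\mathcal A_0=\mathcal B_0$. By Lemma 3, $T$ is multiplicative on $\mathcal A_0$.

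*Step 2: connected groups of isometries of $\mathcal A_0$ consist of translations.*

Let $\mathcal G$ be the point-norm closure of the group of $\mathbf L$-preserving \*-automorphisms of $\mathcal A_0$. By Step 1, a dense set of elements has totally bounded orbits. So $\mathcal G$ is a compact group of automorphisms. It contains $\alpha(\mathbb T^d)$, whose eigenspaces are the lines $\mathbb C\mathbf u_k$.

By Peter–Weyl, the finite-dimensional $\mathcal G$-invariant subspaces span a dense subspace. Each of them is $\alpha$-invariant, hence is spanned by finitely many $\mathbf u_k$. By density, every $\mathbf u_k$ lies in one of them.

Thus for $\gamma\in\mathcal G$, the unitary $x=\gamma(\mathbf u_k)$ is a finite combination of the $\mathbf u_l$. Let $a$ and $b$ be the lexicographically largest and smallest indices that occur. The coefficient of $\mathbf u_{a-b}$ in $xx^*=1$ is nonzero, so $a=b$.

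Therefore $\mathcal G$ permutes the lines $\mathbb C\mathbf u_k$. These lines are orthogonal for the trace, so the identity component of $\mathcal G$ preserves each of them. An automorphism preserving each line acts through a character of $\mathbb Z^d$. Hence the identity component is $\alpha(\mathbb T^d)$.

*Step 3: construction of $g$.*

The set $H=\{\lim h_n:h_n\in H_n\}$ is a closed subgroup of $\mathbb T^d$. The automorphisms $(\beta_{h_n})$ induce a continuous $\mathbf L$-preserving action of $H$ on $\mathcal B_0$, given by $\beta_h\mathbf v_k=e(k\cdot h)\mathbf v_k$.

If $k\in H^\perp$, then for most $n$ the character $k$ is uniformly close to $1$ on $H_n$, hence trivial there. So $\mathbf v_k=1$. Let $H^\circ$ be the identity component of $H$. Since $H^\perp$ has finite index in $(H^\circ)^\perp$, the fixed algebra of $H^\circ$ in $\mathcal B_0$ is finite-dimensional.

By Step 2, $T^{-1}\beta(H^\circ)T=\alpha(G')$ for a closed subgroup $G'\le\mathbb T^d$. Its fixed algebra is finite-dimensional, so $(G')^\perp$ is finite and $G'=\mathbb T^d$. Thus $H^\circ$ has $\mathbb T^d$ as a quotient, which forces $H=\mathbb T^d$.

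So $T$ conjugates $\alpha(\mathbb T^d)$ onto $\beta(\mathbb T^d)$, and it matches their eigenlines. That is, $T\mathbf u_k\in\mathbb C\mathbf v_{gk}$ for a bijection $g$ of $\mathbb Z^d$. Since $T$ is multiplicative, $g$ is additive.

*Step 4: $g\in\Gamma$.*

Let $k\ne0$, $|\lambda|=1$ and $x=\operatorname{Re}(\lambda\mathbf v_k)$. The spectrum of $\mathbf v_k$ is rotation invariant, so
$$|e(k\cdot h)-1|=\|\beta_hx-x\|\le\mathbf L(x)\ell(h).$$
Letting $h\to0$ in an optimal direction gives $\mathbf L(x)\ge2\pi|k|_*$. The obvious representative gives the reverse inequality. The same calculation applies to $\mathbf u_k$. Since $T$ preserves $\mathbf L$, we get $|gk|_*=|k|_*$. ∎

We need two more standard facts.

**Winding vector.** There is a homomorphism $\operatorname{wind}$ from the invertible group of $A_\theta$ to $\mathbb C^d$ that sends $u_k$ to $k$ and vanishes on $1$-scalar unitaries. For smooth $x$, set
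$$\operatorname{wind}(x)_j=\frac1{2\pi i}\tau(x^{-1}\partial_jx),$$
where the $\partial_j$ generate $\alpha$. This is additive because $\tau$ is a trace. It vanishes when $\|x-\lambda\|<1=|\lambda|$, by the Neumann series and the identity $\tau(y^m\partial_jy)=\tau(\partial_j(y^{m+1}))/(m+1)=0$. So it is locally constant and extends by density.

**Transference.** If $H^\perp$ contains no nonzero $k$ with $|k|_\infty\le R$, then $\delta(H)\le C/R$. Indeed, the preimage of $H$ in $\mathbb R^d$ is the sum of the dual lattice of $H^\perp$ in its span and the orthogonal complement of that span. For a Euclidean lattice of rank $r$, the length of a shortest nonzero vector times the covering radius of the dual lattice is at most $r/2$ [Ba].

### Proof of the lower bound for $\operatorname{dist}_q$

Suppose it fails. Then there are $\theta_n,H_n,\theta_n'$ such that
$$s_n=\delta(H_n)+D(\theta_n,\theta'_n)^{1/2}>0,\qquad\operatorname{dist}_q(A_n,B_n)<\varepsilon_n:=s_n/n^2.$$
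The $s_n$ are bounded. Put $R_n=\lceil n/s_n\rceil$. Then $R_n\varepsilon_n\to0$ and $R_ns_n\ge n$. Passing to opposite algebras does not change $s_n$.

By Lemma 5, for most $n$ each $U_{n,e_i}v_{ge_i}^*$ is $\frac18$-scalar. Rule (b), for the canonical trace, gives
$$\kappa(U_{n,e_i},U_{n,e_j})=\kappa(v_{ge_i},v_{ge_j})=e\big(\theta_n'(ge_i,ge_j)\big).$$
By (6) and Lemma 4,
$$\|\theta_n-g^*\theta_n'\|\le R_n^{-2}\quad\text{for most }n.\tag{7}$$

Next choose unitaries $V_{n,k}\in A_n$, for $k\in Q_n$, in the same way as the $U_{n,k}$. Then $T^{-1}((v_{k_n}))=(V_{n,k_n})$ for all $k_n\in Q_n$. Apply Lemmas 3 and 5, again choosing worst indices. For most $n$, all of the following are $1$-scalar:

* $V_{n,k}V_{n,l}V_{n,k+l}^*$, for $k,l,k+l\in Q_n$;
* $V_{n,e_i}u_{g^{-1}e_i}^*$, for $1\le i\le d$;
* $V_{n,k}$, for $k\in Q_n\cap H_n^\perp$.

The first two items give $\operatorname{wind}(V_{n,k})=g^{-1}k$ on $Q_n$, by induction along lattice paths. The third then gives $Q_n\cap H_n^\perp=\{0\}$. By transference, $\delta(H_n)\le C/R_n$.

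Together with (7), this yields $R_ns_n\le C+1$ for most $n$, a contradiction. Since $\delta(\mathbb T^d[n])=\|\ell\|_\infty/n$, the lower bound in (2) follows as well. ∎

### Proof of the lower bound for $\Lambda$

The propinquity dominates the dual propinquity, which is computed by tunnels [L4]. Explicitly, there is an absolute constant $C_0$ with the following property. If $C_0\Lambda(A,B)<\varepsilon$, there is a Leibniz quantum metric space $F$ with surjective \*-homomorphisms $\pi_A,\pi_B$ onto $A,B$, which induce their Lip-norms as quotient seminorms and make $S(A)$ and $S(B)$ both $\varepsilon$-dense in $S(F)$.

The pairs of states at distance at most $\varepsilon$ in $S(F)$ form an $\varepsilon$-matching. For self-adjoint $x\in F$,
$$\operatorname{gap}(\pi_Ax,\pi_Bx)\le\varepsilon L(x),\qquad\|x\|\le\|\pi_Ax\|+\varepsilon L(x).$$
With these matchings, every tame sequence in $(A_n)$ lifts to a tame sequence $(x_n)$ in $(F_n)$, and $T((\pi_Ax_n))=(\pi_Bx_n)$. So $T$ is multiplicative, and no passage to opposite algebras occurs. The preceding proof therefore applies with $D^+$ in place of $D$. This completes the proof of Theorem B. ∎

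## 6. Proof of Theorem C

### Upper bound

For coprime $p,q$, the algebra $A_{\mathbb T^2[q],p/q}$ is $M_q$, generated by clock and shift matrices. We claim that it has a $K_0$-Leibniz Lip-norm with
$$\operatorname{dist}_q(A_\theta,M_q)\le C\big(1/q+|\theta-p/q|^{1/2}\big).\tag{8}$$
For a rational norm this is Theorem B(2).

For any other norm, use (3) to define
$$L'(b)=\inf\{L(f):f=f^*\in A_{p/q},\ f(0)=b\}.$$
The piecewise bilinear interpolation $f$ of $h\mapsto\beta_hb$ lies in $A_{p/q}$ and satisfies $\|\partial_if\|\le|e_i|L(b)$ on each cell. Hence $L\le L'\le K_0L$, and $L'$ is $K_0$-Leibniz.

For every $\varepsilon>0$, the Lip-norm $\max\{L(f),L'(b),\|f(0)-b\|/\varepsilon\}$ is admissible. The height estimate in Proposition 2 then gives $\operatorname{dist}_q(A_{p/q},(M_q,L'))\le\delta(\mathbb T^2[q])+\varepsilon$. With (4), this proves (8).

Now let $p/q$ attain $r_N(\theta)$. If $q>N/2$, then (8) is at most $Cr_N(\theta)$. Otherwise choose $p',q'$ with $p'q-pq'=1$ and $N-q<q'\le N$. Then $q'>N/2$ and $|p'/q'-p/q|\le2/(qN)$. Applying (8) to $p'/q'$ again gives $Cr_N(\theta)$.

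### Lower bound

Suppose it fails for some $K\ge1$. Then there are $\theta_n$ and $B_n\subseteq M_{N_n}$ with
$$\operatorname{dist}_q(A_{\theta_n},B_n)<\varepsilon_n:=s_n/n^2,\qquad s_n=r_{N_n}(\theta_n)\le\sqrt2.$$
Put $R_n=\lceil n/s_n\rceil$, so that the standing assumptions hold.

Give $B_n$ the normalized trace of one of its summands $M_m$, where $m\le N_n$. For this trace, $\Delta(W)^m$ is the ordinary determinant of $W$ in that summand. A commutator has determinant $1$, so $\kappa^m=1$. By (6) and Lemma 4, for most $n$ there is a reduced fraction $p_n/q_n$ with
$$q_n\le N_n,\qquad|\theta_n-p_n/q_n|\le\eta_n/R_n^2.\tag{9}$$
By (4), we have $\operatorname{dist}_q(A_{p_n/q_n},B_n)<\varepsilon_n'$ for numbers with $\lim R_n\varepsilon_n'=0$.

We claim that
$$q_nN_n\ge R_n^2/8\quad\text{for most }n.\tag{10}$$
Together with (9), this gives $s_n^2\le9/R_n^2$, contradicting $R_ns_n\ge n$.

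To prove (10), drop the index $n$. If $R\le q$, then $qN\ge q^2\ge R^2$. So assume $R>q$, and put
$$J=\lfloor R/q\rfloor,\qquad M=RJ\ge R^2/(2q).$$

In $A_{p/q}$, the unitaries $u_{e_1}$ and $u_{e_2}^q$ commute. Their joint spectrum is the whole two-torus, on which $\alpha_t$ acts by translation by $(t_1,qt_2)$. Divide this torus into $M$ rectangles of size $\frac1R\times\frac1J$. On the $i$th rectangle, let $a_i$ be the product of the two tent functions of height $1$.

For signs $\epsilon\in\{\pm1\}^M$, the element $a_\epsilon=\sum_i\epsilon_ia_i$ satisfies $\|a_\epsilon\|=1$ and $L(a_\epsilon)<CR$. Evaluation at the centers extends to states $\mu_i$ of $A_{p/q}$ with $\mu_i(a_\epsilon)=\epsilon_i$.

Take an $\varepsilon'$-matching with $B$. Match each $\mu_i$ with a state of $B$, and represent that state by a density matrix $\varrho_i\in M_N$. For most $n$, every $a_\epsilon$ has a partner $b_\epsilon$ with gap at most $\frac13$. Then
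$$\|b_\epsilon\|\le\tfrac43,\qquad\sum_i\epsilon_i\operatorname{Tr}(\varrho_ib_\epsilon)\ge\tfrac23M.$$
Hence $\|\sum_i\epsilon_i\varrho_i\|_1\ge M/2$ for every choice of signs. The standard average over signs gives
$$\frac{M^2}4\le N\,\mathbb E\Big\|\sum_i\epsilon_i\varrho_i\Big\|_2^2=N\sum_i\operatorname{Tr}\varrho_i^2\le NM.$$
So $N\ge M/4\ge R^2/(8q)$, which is (10). ∎

### The two consequences

Let $\theta=p/q$ be in lowest terms and $N\ge q$. Every other fraction of denominator at most $N$ is at distance at least $1/(qN)$ from $\theta$. So $r_N(\theta)=(qN)^{-1/2}$.

Suppose $\theta$ is badly approximable, that is, $|\theta-a/b|\ge c/b^2$ for all fractions $a/b$. Dirichlet's theorem gives a reduced $p/q$ with $q\le N$ and $|\theta-p/q|\le1/(qN)$. Then $q\ge cN$, so $r_N(\theta)=O(1/N)$.

Conversely, suppose $r_N(\theta)^2\le C/N^2$ for all $N$, with $C\ge1$. Given $a/b$, take $N=\lceil2Cb\rceil$. The minimizing fraction has $q\ge N/C>b$, so it differs from $a/b$. Therefore
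$$\Big|\theta-\frac ab\Big|\ge\frac1{bN}-\frac C{N^2}\ge\frac1{6Cb^2},$$
and $\theta$ is badly approximable.
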